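\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theorA}{Theorem~A}
\newtheorem*{theorBC}{Theorems~B and~C}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Prob{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\Event{{\mathcal E}}
\def\Good{{\mathcal G}}
\def\Y{{\mathcal Y}}
\def\Proj{{\rm P}}
\def\one{{\bf 1}}
\DeclareMathOperator{\LCD}{LCD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of sharp no-gaps delocalization]
{A short proof of sharp no-gaps delocalization for random non-Hermitian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

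\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix with i.i.d.\ centered subgaussian entries of unit variance.
Lytova and Tikhomirov proved that, with high probability and up to powers of $\log n$,
any $k\ge\log^Cn$ coordinates of a unit eigenvector of $A$ have Euclidean norm at least
$(k/n)^{3/2}$ (real entries, real eigenvector) or $k/n$ (complex entries with i.i.d.\ real and imaginary parts).
We give a short proof, based on a comparison of two Gaussian integrals.
It works for all $k\ge\log n$ and loses no logarithmic factors, which confirms their conjecture.
The same argument gives their theorem on null vectors of $(n-1)\times n$ matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Definitions and earlier results}

A random variable $\xi$ is called {\it $K$--subgaussian} when $(\Exp|\xi|^p)^{1/p}\le K\sqrt p$ for every $p\ge1$.
Let $\F$ be $\R$ or $\C$, and put $U:=\dim_\R\F\in\{1,2\}$.
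We call a random vector or matrix over $\F$ {\it standard} if its entries are independent copies of a $K$--subgaussian
variable $\xi$ with $\Exp\xi=0$ and $\Exp|\xi|^2=1$, where for $\F=\C$ the real and imaginary parts of $\xi$ are i.i.d.
The letters $C,c$ denote positive constants which depend only on $K$ and may change from line to line.
For $v\in\F^n$, let $v_1^*\ge\dots\ge v_n^*$ be the ordered absolute values of its coordinates,
and let $v_I$ be its restriction to a set $I\subset[n]=\{1,\dots,n\}$.

If $v$ is uniform on the unit sphere of $\F^n$ and $k\le n/2$, then its $k$--th smallest coordinate $v^*_{n-k+1}$
is typically of order $(k/n)^{1/U}n^{-1/2}$, and $\min_{|I|=k}\|v_I\|_2$ is of order $(k/n)^{1/U+1/2}$.
Lower bounds of this kind for eigenvectors are known as {\it no-gaps delocalization}.
Rudelson and Vershynin \cite{RVnogaps} introduced the notion and obtained the power $(k/n)^6$ for a wide class of matrices.
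For standard matrices and $k\ge\log^2n$, Luh and O'Rourke \cite{LO} lowered the exponent to $2$ in the real case and to $3/2$ in the complex case.
The correct exponents are due to Lytova and Tikhomirov \cite{LT}, whose main theorems read as follows.

\begin{theorA}[\cite{LT}]
Let $\F=\R$ and $n\ge C$, and let $u$ be a random unit vector in the kernel of a standard $(n-1)\times n$ matrix.
If $C\log n\le k\le cn$ and $t\ge e^{-ck}$, then
$$\Prob\big\{u^*_{n-k+1}\le tk\,n^{-3/2}\big\}\le (Ct)^k+e^{-cn}.$$
\end{theorA}

\begin{theorBC}[\cite{LT}]
Let $n>2$, and let $A$ be a standard $n\times n$ matrix over $\F=\R$ (Theorem~B) or $\F=\C$ (Theorem~C).
With probability at least $1-e^{-\log^2n}$, every unit eigenvector $v\in\F^n$ of $A$ satisfies
$$v^*_{n-k+1}\ge\frac{(k/n)^{1/U}}{\sqrt n\,\log^Cn}\qquad\mbox{for all }\log^Cn\le k\le n/2.$$
\end{theorBC}

It is conjectured in \cite[Section~1.1]{LT} that, with high probability, the last inequality holds for all $C\log n\le k\le n/2$
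with a constant in place of $\log^Cn$.
We know of no other proof of Theorems~B and~C, and of no earlier proof of the conjecture.
For the complementary problem of bounding the largest coordinate, see \cite{RVsup,CL}.

\subsection{Existing methods: invertibility, test projections and ellipsoids}

In \cite{RVnogaps,LO} one fixes an approximate eigenvalue $z$ and the set $I$ of small coordinates,
and bounds the least singular value of $A-z$ with the columns in $I$ removed.
As explained in \cite[Section~1.2]{LT}, even the best such bound is too weak to give the correct exponent after summing over $I$.

The proof in \cite{LT} projects a few columns of $A-z$ onto the orthogonal complement of the others.
Its main difficulty is that these columns contain the vectors $-ze_i$, whose projections may be large.
To handle them, the authors classify the ellipsoids generated by these projections, pass to a perturbed biorthogonal system,
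discretize a set of dual vectors by an inductive rounding procedure, and apply decoupling and averaging arguments.
Theorem~A has a separate proof, which uses a randomly constructed net.

\subsection{Main results}

We prove a single estimate which contains all three theorems.

\begin{theor}\label{th: main}
There are $C,c>0$, depending only on $K$, such that the following holds for $n\ge C$.
Let $\mathcal V$ be either the set of unit eigenvectors in $\F^n$ of a standard $n\times n$ matrix $A$,
or the set of unit vectors in the kernel of a standard $(n-1)\times n$ matrix $B$.
Then for every integer $k\in[\log n,cn]$ and every $t\ge e^{-k}$,
$$\Prob\bigg\{\exists\,v\in\mathcal V:\ \min_{|I|=k}\|v_I\|_2\le\Big(\frac{tk}{n}\Big)^{1/U}\sqrt{\frac kn}\bigg\}\le(Ct)^k+e^{-cn}.$$
\end{theor}

\begin{cor}\label{cor: main}
Let $n\ge C$ and $\log n\le k_0\le cn$. With probability at least $1-2e^{-k_0}-e^{-cn}$,
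every unit eigenvector $v\in\F^n$ of a standard $n\times n$ matrix satisfies
$$v^*_{n-k+1}\ge c\,(k/n)^{1/U}n^{-1/2}\qquad\mbox{for all }k_0\le k\le n.$$
\end{cor}

The choice $k_0=\log n$ gives the conjecture, and $k_0=2\log^2n$ gives Theorems~B and~C.

\begin{rem}
As in \cite{LT}, non-real eigenvectors of real matrices are not covered.
We also leave aside the extension of Theorem~A to almost null vectors of wider matrices in \cite[Section~4]{LT}.
\end{rem}

\subsection{Overview of the proof}

Following \cite{RVnogaps}, fix $z$ and $I$ with $|I|=k$.
Suppose that $(A-z)v\approx0$ for a unit vector $v$ with $\|v_I\|_2\le\varepsilon\sqrt{k/n}$.
We need to show that this has probability about $(C\varepsilon)^{Uk}$.
Listing the indices in $I$ first, write
$$A-z=\begin{pmatrix} * & Q\\ R & D\end{pmatrix},\qquad v=\begin{pmatrix}x\\ w\end{pmatrix}.$$
Then $Dw\approx-Rx$ and $\|Qw\|_2\le C\varepsilon\sqrt k$.
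The first relation confines $w$ to an ellipsoid which does not depend on $Q$.
For any one non-arithmetic vector $w$ of length about $1$, the second relation has the desired probability.

To treat the whole ellipsoid at once, we integrate $\exp(-\|Qg\|_2^2/\varepsilon^2)$ over $\{\|g\|_2\ge1\}$ against the Gaussian measure associated with it.
If $w$ exists, then this integral is at least $C^{-k}$ times the integral over the whole space, and the latter is given by a ratio of determinants.
In this ratio, $Q^*Q$ and $RR^*$ can be replaced by multiples of the identity (Lemma~\ref{l: rows}).
What remains involves only $D$, and is bounded by expanding in principal minors (Lemma~\ref{l: minors}).
The expansion needs only lower bounds for distances from columns of $D$ to subspaces.
Such bounds are unaffected by translating a column, so we never have to estimate the projections of $-ze_i$.

Several of these ideas have precedents.
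The independence of a principal minor from the adjacent rows is exploited in \cite{RVsup,LT}.
Smoothing replaces nets in the PAC-Bayesian bounds of \cite{Oliveira,Mourtada}.
Lemma~\ref{l: rows} plays the role of the nets adapted to the Hilbert--Schmidt norm in \cite{LT,Livshyts}.
The linear term of the expansion in Lemma~\ref{l: minors} is the negative second moment identity of Tao and Vu \cite{TV},
and Nguyen \cite{Nguyen} controls several small singular values through several distances at once.
No result of \cite{LT} is used. The only outside inputs are the three standard facts at the start of Section~\ref{s: prelim}.

\section{Preliminaries}\label{s: prelim}

Until the last paragraph of the paper, $n$ is larger than a suitable constant depending on $K$.
We write $\|\cdot\|$ and $\|\cdot\|_{HS}$ for the spectral and Hilbert--Schmidt norms, and $\Proj_F$ for the orthogonal projection onto $F$.
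A scalar added to a matrix stands for that multiple of the identity.
The next three facts are stated in the cited papers for $\F=\R$.
The complex versions follow by separating real and imaginary parts:
if $X$ is standard in $\C^m=\R^{2m}$, then $\sqrt2X$ is a real standard vector with $\sqrt2K$ in place of $K$.

First, by \cite[Proposition~2.3]{RVrect} we can fix $M=M(K)\ge1$ such that every standard matrix $Y$ with at most $n$ rows and at most $n$ columns satisfies
\begin{equation}\label{eq: norm}
\Prob\{\|Y\|>M\sqrt n\}\le e^{-n}.
\end{equation}

\begin{theor}[{Subgaussian concentration, \cite[Theorem~2.1 and Corollary~2.4]{RVHW}}]\label{th: HW}
Let $X$ be a standard vector, $L\neq0$ a fixed linear map, $b$ a fixed vector, and $s>0$. Then
\begin{align}
\Prob\big\{\|LX\|_2>\|L\|_{HS}+s\|L\|\big\}&\le2e^{-cs^2},\label{eq: HW up}\\
\Prob\big\{\|LX+b\|_2<\tfrac12\|L\|_{HS}\big\}&\le2\exp\big(-c\|L\|_{HS}^2/\|L\|^2\big).\label{eq: HW low}
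\end{align}
\end{theor}

Let $\Lambda$ be the lattice $\Z^{Um}$ in $\F^m=\R^{Um}$.
Given $\alpha>0$ and $\gamma\in(0,1)$, the {\it least common denominator} of a subspace $F\subset\F^m$ is
$$\LCD(F):=\inf\big\{\|y\|_2:\ y\in F,\ \dist(y,\Lambda)<\min(\gamma\|y\|_2,\alpha)\big\}\ge1/2.$$

\begin{theor}[{Small ball probability, \cite[Theorems~3.3 and~4.2]{RVrect}}]\label{th: sb}
Let $X$ be standard in $\F^m$, let $a\in\F^m$, and let $F$ be a subspace of dimension $1\le d<m$. For every $t\ge\sqrt d/\LCD(F)$,
$$\Prob\big\{\|\Proj_F(X+a)\|_2\le t\sqrt d\big\}\le(Ct/\gamma)^{Ud}+C^de^{-c\alpha^2}.$$
\end{theor}

We also record two elementary bounds.
If a random variable $\zeta$ satisfies $\Prob\{|\zeta|\le s\tau\}\le(s\beta)^U$ for all $s\ge1$, then
\begin{equation}\label{eq: laplace}
\Exp\, e^{-|\zeta|^2/\tau^2}\le\sum_{s=1}^\infty e^{-(s-1)^2}(s\beta)^U\le3\beta^U.
\end{equation}
Further, for all $r,\lambda>0$,
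\begin{equation}\label{eq: count}
|\{q\in\Lambda:\|q\|_2\le r\}|\le e^{\lambda r^2}\sum_{q\in\Lambda}e^{-\lambda\|q\|_2^2}\le e^{\lambda r^2}\big(1+\sqrt{\pi/\lambda}\big)^{Um}.
\end{equation}

The next proposition says that almost null vectors of a random matrix have no arithmetic structure.
Both the statement and the method are essentially those of Rudelson and Vershynin \cite{RVsquare,RVrect}.
We include a proof because we need to allow a shift and complex entries.

\begin{prop}\label{p: regular}
There are $C_0\ge1$ and $c_0\in(0,1/20]$, depending only on $K$, with the following property.
Let $1\le k\le c_0n$, $m=n-k$, $m-k\le p\le m$ and $e^{-c_0n/k}\le\delta\le1/20$.
Call a subspace $F\subset\F^m$ of dimension $d\in[k]$ {\bf $\delta$--regular} if
\begin{equation}\label{eq: regular}
\Prob_X\big\{\|\Proj_F(X+a)\|_2\le t\sqrt d\big\}\le(C_0t)^{Ud}
\end{equation}
for all standard $X$, all $a\in\F^m$ and all $t\ge\delta$.
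Let $H$ be the sum of a standard $m\times p$ matrix and a fixed matrix of norm at most $M\sqrt n$.
Then, with probability at least $1-e^{-c_0n}$, every subspace of dimension $d\in[k]$ on which $\|H^*y\|_2\le\delta\sqrt n\,\|y\|_2$ is $\delta$--regular.
\end{prop}

\begin{proof}
Take $\gamma:=1/(20M)$ and $\alpha:=\mu\sqrt n$.
Small constants $\kappa,\mu,c_0$ will be chosen in this order, and the constants $C,c,C_0$ in this proof do not depend on $\mu$ or $c_0$.
For $c_0$ small we have $e^{-c\alpha^2}\le e^{-2c_0n}\le\delta^{2k}$, so Theorem~\ref{th: sb} shows that
\begin{equation}\label{eq: range}
\mbox{\eqref{eq: regular} holds whenever $d\le k$ and $t\ge\max\big(\delta,\sqrt d/\LCD(F)\big)$.}
\end{equation}
We may also assume $\alpha\ge\sqrt k$. Then a subspace which is not $\delta$--regular contains a line with $\LCD<\alpha/\delta$, and hence meets the non-random set
$$\Y:=\big\{y:\ \dist(y,\Lambda)<\min(\gamma\|y\|_2,\alpha),\ \ \|y\|_2\le\min\big(\alpha/\delta,\,2\LCD(\F y)\big)\big\}.$$
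By \eqref{eq: norm}, it suffices to bound the probability that $\|H\|\le2M\sqrt n$ and $\|H^*y\|_2\le\delta\sqrt n\,\|y\|_2$ for some $y\in\Y$.
Assign to each $y\in\Y$ a nearest lattice point $q=q(y)$, so that $\|y\|_2/2\le\|q\|_2\le2\|y\|_2$.

\underline{Case 1}: $\|q\|_2\le\kappa\sqrt n$. Here
$$\|H^*q\|_2\le(\delta+2M\gamma)\sqrt n\,\|y\|_2\le0.3\sqrt n\,\|q\|_2<\tfrac12\sqrt p\,\|q\|_2.$$
For fixed $q\ne0$ this has probability at most $2e^{-cn}$ by \eqref{eq: HW low},
since the linear map $H\mapsto H^T\bar q$ has norm $\|q\|_2$ and Hilbert--Schmidt norm $\sqrt p\,\|q\|_2$.
By \eqref{eq: count} with $\lambda=1/\kappa$, there are at most $e^{\kappa n}(1+\sqrt{\pi\kappa})^{2n}$ points $q$.
For small $\kappa$, this case therefore has probability at most $2e^{-cn/2}$.

\underline{Case 2}: $\kappa\sqrt n<\|q\|_2\le2\alpha/\delta$.
For each such $q\in q(\Y)$, fix in advance one $y_q\in\Y$ with $q(y_q)=q$. Since $\|y-y_q\|_2\le2\alpha$,
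\begin{equation}\label{eq: rep}
\|H^*y_q\|_2\le\alpha\sqrt n+2\alpha\|H\|\le5M\alpha\sqrt n.
\end{equation}
The coordinates $\zeta_1,\dots,\zeta_p$ of $H^*y_q$ are independent.
As $y_q\in\Y$ and $\alpha\ge2$, we can apply \eqref{eq: range} to the line $\F y_q$ with $t=s\alpha/\|y_q\|_2$ for any $s\ge1$.
This gives $\Prob\{|\zeta_i|\le s\alpha\}\le(2C_0s\alpha/\|q\|_2)^U$.
By Markov's inequality and \eqref{eq: laplace}, the probability of \eqref{eq: rep} is at most
$$e^{25M^2n}\prod_{i=1}^p\Exp\, e^{-|\zeta_i|^2/\alpha^2}\le C^n(\alpha/\|q\|_2)^{Up}.$$
Let $\kappa\sqrt n\le r\le2\alpha/\delta$. By \eqref{eq: count} with $\lambda=n/r^2$,
the shell $r<\|q\|_2\le2r$ contains at most $C^n(r/\sqrt n)^{Um}$ lattice points. Its contribution is thus at most
$$C^{2n}\mu^{Um}(r/\alpha)^{U(m-p)}\le C^{2n}\mu^{n/2}(2/\delta)^{2k}\le e^{-n}$$
for small $\mu$, because $(2/\delta)^{2k}\le e^n$.
At most $n$ such shells are needed. Adding up the probabilities and taking $c_0$ small completes the proof.
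\end{proof}

\section{Two estimates for determinants}\label{s: det}

The first lemma replaces the contribution of $k$ random rows by a multiple of the identity.

\begin{lemma}\label{l: rows}
Let $G$ be a fixed positive semidefinite $m\times m$ matrix, and let $Y$ be an $l\times m$ matrix, $l\le k$, such that $Y$ or $Y^*$ is standard.
With probability at least $1-2e^{-6k^2}$,
$$\det(G+Y^*Y)\le C^k\det(G+6k).$$
\end{lemma}

\begin{proof}
Put $T:=(G+2k)^{-1}$.
The linear maps $Y\mapsto YT^{1/2}$ and $Y^*\mapsto T^{1/2}Y^*$ have norm at most $(2k)^{-1/2}$ and Hilbert--Schmidt norm at most $(k\tr T)^{1/2}$.
By \eqref{eq: HW up}, with $s$ a large multiple of $k$, we have $\|YT^{1/2}\|_{HS}^2\le2k\tr T+Ck$ with the required probability. Then
$$\frac{\det(G+Y^*Y)}{\det(G+2k)}\le\det\big(1+T^{1/2}Y^*YT^{1/2}\big)\le e^{Ck+\tr(2kT)}\le e^{Ck}\det(1+4kT),$$
where we used $1+x\le e^x$ and then $e^x\le1+2x$ for $x\in[0,1]$.
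Finally, $(G+2k)(1+4kT)=G+6k$.
\end{proof}

The second lemma controls the product of the singular values lying below $k/\sqrt n$.

\begin{lemma}\label{l: minors}
Let $3\le k\le c_0n$, $m=n-k$ and $e^{-c_0n/k}\le\rho\le1/20$.
Let $D$ be the sum of a standard $m\times m$ matrix and a fixed matrix of norm at most $M\sqrt n$. Set
$$T:=D^*D+k\rho^2,\qquad\Delta:=\frac{\det(T+49k^2/n)}{\det T}.$$
There is an event $\Good$, determined by $D$, with $\Prob(\Good^c)\le\binom nke^{-c_0n}$ and $\Exp(\Delta\one_{\Good})\le C^k\rho^{-4}$.
\end{lemma}

\begin{proof}
Denote the columns of $D$ by $D_1,\dots,D_m$.
For $S\subset[m]$, let $F_S:=\{D_i:i\in S\}^\perp$, and let $T_S$ be the principal submatrix of $T$ indexed by $S$, with $\det T_\emptyset=1$.
Expanding in principal minors, we get
\begin{equation}\label{eq: expansion}
\Delta=\sum_{J\subset[m]}\Big(\frac{49k^2}{n}\Big)^{|J|}\,\frac{\det T_{[m]\setminus J}}{\det T}.
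\end{equation}
The matrix $T$ is the Gram matrix of the vectors $(D_j,\rho\sqrt k\,e_j)\in\F^{2m}$. By the base times height formula,
\begin{equation}\label{eq: height}
\frac{\det T_S}{\det T_{S\cup\{j\}}}\le\frac1{\|\Proj_{F_S}D_j\|_2^2+k\rho^2},\qquad j\notin S.
\end{equation}

Let $\Good$ be the event that for every $S$ with $|S|=m-k$, all subspaces of $F_S$ of dimension $d\in[k]$ are $\rho$--regular.
Proposition~\ref{p: regular} and a union bound give the estimate for $\Prob(\Good^c)$.
For $|S|=m-l$ with $l\ge1$, let $\Good_S$ be the event that $F_S$ contains a $\rho$--regular subspace $F$ of dimension $d=\min(l,k)$.
This event is determined by $(D_i)_{i\in S}$.
Also $\Good\subset\Good_S$, since $S$ contains, or is contained in, a set of size $m-k$.

Condition on $(D_i)_{i\in S}$ such that $\Good_S$ holds, and let $j\notin S$.
If $l\le2$, we bound \eqref{eq: height} by $b_l:=1/(k\rho^2)$.
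If $l\ge3$, then $Z:=\max(\|\Proj_FD_j\|_2/\sqrt d,\,\rho)$ satisfies $\Prob\{Z\le t\}\le\min(1,C_0t)^3$ for all $t>0$, so $\Exp Z^{-2}\le3C_0^2$.
The right side of \eqref{eq: height} is at most $1/(dZ^2)$, and hence its conditional expectation is at most $b_l:=3C_0^2/\min(l,k)$.

Now let $J=\{j_1,\dots,j_r\}$ and $S_l:=[m]\setminus\{j_1,\dots,j_l\}$. Then
$$\one_\Good\,\frac{\det T_{[m]\setminus J}}{\det T}\le\prod_{l=1}^r\one_{\Good_{S_l}}\frac{\det T_{S_l}}{\det T_{S_l\cup\{j_l\}}},$$
and the $l$--th factor does not depend on $D_{j_1},\dots,D_{j_{l-1}}$.
Integrating over $D_{j_1}$, then over $D_{j_2}$, and so on, we bound the expectation by
$$b_1\cdots b_r\le\rho^{-4}\,\frac{k^k}{k!}\Big(\frac{3C_0^2}{k}\Big)^r\le\rho^{-4}e^k\Big(\frac{3C_0^2}{k}\Big)^r.$$
By \eqref{eq: expansion}, $\Exp(\Delta\one_\Good)\le\rho^{-4}e^k(1+147C_0^2k/n)^m\le C^k\rho^{-4}$.
\end{proof}

\section{No-gaps delocalization of eigenvectors and null vectors}

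\subsection{The estimate for one coordinate subset}

The following proposition is the main step of the proof.

\begin{prop}\label{p: fixed}
Let $\log n\le k\le c_0n$, $m=n-k$ and $\varepsilon>0$, and assume that
\begin{equation}\label{eq: rho}
\rho:=\varepsilon\sqrt{k/n}\ge\max\big(e^{-3k},e^{-c_0n/k}\big).
\end{equation}
Let $D,R,Q$ be independent, where $D$ is as in Lemma~\ref{l: minors}, and $R$ and $Q$ are standard matrices of sizes $m\times k$ and $(k-1)\times m$.
Let $\Event$ be the event that some $x\in\F^k$ and $w\in\F^m$ satisfy
$$\|x\|_2\le\rho,\qquad\tfrac12\le\|w\|_2\le1,\qquad\|Dw+Rx\|_2\le\rho,\qquad\|Qw\|_2\le3M\varepsilon\sqrt k.$$
Then $\Prob(\Event)\le(C\varepsilon)^{Uk}+3\binom nke^{-c_0n}$.
\end{prop}

\begin{proof}
We may assume that $\delta:=3M\varepsilon\le1/20$, since otherwise the bound is trivial. By \eqref{eq: rho},
\begin{equation}\label{eq: absorb}
\varepsilon^{-1}\le\rho^{-1}\le e^{3k}\qquad\mbox{and}\qquad\max\big(e^{-6k^2},e^{-n}\big)\le\varepsilon^{Uk}.
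\end{equation}
Define positive definite $m\times m$ matrices
$$\Sigma:=\rho^2(k+RR^*),\qquad G:=k\,(1+D^*\Sigma^{-1}D),\qquad\Gamma:=G+\varepsilon^{-2}Q^*Q.$$
Given $D,R,Q$, let $g$ and $h$ be Gaussian vectors in $\F^m$ with densities proportional to $e^{-\langle Gy,y\rangle}$ and $e^{-\langle\Gamma y,y\rangle}$.
Since $\int_{\F^m}e^{-\langle Gy,y\rangle}dy=(\pi^m/\det G)^{U/2}$, and likewise for $\Gamma$, we have
\begin{equation}\label{eq: Psi}
\Psi:=\Exp_g\Big(\one_{\{\|g\|_2\ge1\}}\,e^{-\|Qg\|_2^2/\varepsilon^2}\Big)=\Big(\frac{\det G}{\det\Gamma}\Big)^{U/2}\,\Prob_h\{\|h\|_2\ge1\}.
\end{equation}
We bound the two factors on the right from below, and the average of $\Psi$ over $Q$ from above.

\smallskip
\underline{Step 1}: {\it On $\Event$ we have $\Prob_h\{\|h\|_2\ge1\}\ge C^{-k}$.}
The definition of $\Sigma$ gives $\|\Sigma^{-1/2}\|\le1/\rho$ and $\|\Sigma^{-1/2}R\|\le1/\rho$.
Writing $Dw=(Dw+Rx)-Rx$, we get $\|\Sigma^{-1/2}Dw\|_2\le2$, and so $\langle\Gamma w,w\rangle\le5k+9M^2k$.
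As $\|w\|_2\ge1/2$, the matrix $\Gamma$ has a unit eigenvector $u$ with eigenvalue $\lambda\le56M^2k$.
The variable $\Re\langle h,u\rangle$ is centered Gaussian with variance $1/(2\lambda)$, so it exceeds $1$ with probability at least $C^{-k}$.

\smallskip
\underline{Step 2}: {\it With probability at least $1-4e^{-6k^2}$ we have $\det\Gamma/\det G\le C^k\Delta$, where $\Delta$ is as in Lemma~\ref{l: minors}.}
For every $a>0$,
$$\det(a+D^*\Sigma^{-1}D)=\det(a+\Sigma^{-1}DD^*)=\det(a\Sigma+DD^*)/\det\Sigma.$$
Condition on $D$ and $R$, and apply Lemma~\ref{l: rows} to $\varepsilon^2G$ and $Y=Q$. Together with the last identity, this gives
$$\frac{\det\Gamma}{\det G}\le C^k\,\frac{\det(G+6k\varepsilon^{-2})}{\det G}\le C^k\,\frac{\det(7\varepsilon^{-2}\Sigma+DD^*)}{\det(\Sigma+DD^*)}.$$
The denominator is at least $\det(DD^*+k\rho^2)$.
In the numerator, $7\varepsilon^{-2}\Sigma=\frac{7k}n(k+RR^*)$.
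Conditionally on $D$, Lemma~\ref{l: rows} applied to $k+\frac n{7k}DD^*$ and $Y=R^*$ bounds the numerator by $C^k\det(DD^*+49k^2/n)$.
Since $DD^*$ and $D^*D$ have the same eigenvalues, the claim follows.

\smallskip
Let $\Good'$ be the event that $\|R\|\le M\sqrt n$, that the event $\Good$ of Lemma~\ref{l: minors} occurs,
and that the conclusion of Proposition~\ref{p: regular} holds for $H=D^T$ and our $\delta$.
It is determined by $D$ and $R$, and it fails with probability at most $3\binom nke^{-c_0n}$.

\smallskip
\underline{Step 3}: {\it On $\Good'$ we have $\Exp_Q\Psi\le(C\varepsilon)^{Uk}$.}
The law of $g$ does not depend on $Q$, so we may integrate over $Q$ first.
Since $\Exp_g\,e^{\langle Gg,g\rangle/2}=2^{Um/2}$, the values of $g$ with $\langle Gg,g\rangle>4n$ contribute at most $e^{-n}$.
Fix any other $g$ with $\|g\|_2\ge1$. As $\|\Sigma\|\le2M^2k\varepsilon^2$,
$$\|Dg\|_2^2\le\|\Sigma\|\,\langle Gg,g\rangle/k\le8M^2\varepsilon^2n\le\delta^2n\,\|g\|_2^2.$$
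Because $\|H^*\bar g\|_2=\|Dg\|_2$, the line $\F\bar g$ is $\delta$--regular.
Hence each of the $k-1$ independent coordinates $\zeta$ of $Qg$ satisfies $\Prob\{|\zeta|\le s\delta\}\le(C_0s\delta)^U$ for $s\ge1$.
By \eqref{eq: laplace} and $\varepsilon\le\delta$,
$$\Exp_Q\,e^{-\|Qg\|_2^2/\varepsilon^2}\le\big(3(C_0\delta)^U\big)^{k-1}.$$
The claim now follows from \eqref{eq: absorb}.

\smallskip
Since $\det\Gamma\ge\det G$ and $U\le2$, formula \eqref{eq: Psi} and Steps~1 and~2 show that $1\le C^k\Delta\Psi$ on $\Event$,
outside the exceptional event of Step~2. As $\Delta$ and $\Good'$ do not depend on $Q$,
$$\Prob(\Event\cap\Good')\le4e^{-6k^2}+C^k\,\Exp\big(\one_{\Good'}\,\Delta\,\Exp_Q\Psi\big).$$
By Step~3, Lemma~\ref{l: minors} and \eqref{eq: absorb}, the right side is at most $(C\varepsilon)^{Uk}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th: main} and of Theorems~A, B and~C}

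\begin{proof}[Proof of Theorem~\ref{th: main}]
We may assume that $t\le1$. Suppose first that $t\ge t_0:=e^{-c_0n/(2k)}$.
Put $\varepsilon:=(tk/n)^{1/U}$ and $\rho:=\varepsilon\sqrt{k/n}$, so that $t(k/n)^{3/2}\le\rho\le1/2$.
Since $k\ge\log n$ and $n/k\ge1/c$ is large, we have $(k/n)^{3/2}\ge\max(e^{-2k},t_0)$. Thus \eqref{eq: rho} holds.
By \eqref{eq: norm}, at a cost of $e^{-n}$ we may restrict attention to the event that $A$ (or $B$) has norm at most $M\sqrt n$.

Consider the eigenvectors. Fix a $\rho$--net in $\{z\in\F:|z|\le M\sqrt n\}$ with at most $(3M\sqrt n/\rho)^2\le C^k$ points.
Suppose that $v\in\mathcal V$ and $\|v_I\|_2\le\rho$, where $|I|=k$.
The eigenvalue of $v$ belongs to $\F$, so $\|(A-z)v\|_2\le\rho$ for some $z$ in the net.
Let $I'$ be $I$ without its largest element, and let $D,R,Q$ be the blocks of $A-z$ indexed by $I^c\times I^c$, $I^c\times I$ and $I'\times I^c$.
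For fixed $z$ and $I$ these blocks are as in Proposition~\ref{p: fixed}, because $R$ and $Q$ contain no diagonal entries.
The vectors $x:=v_I$ and $w:=v_{I^c}$ satisfy $\|w\|_2\ge1/2$, $\|Dw+Rx\|_2\le\rho$ and
$$\|Qw\|_2\le\rho+\|A-z\|\,\|x\|_2\le3M\sqrt n\,\rho=3M\varepsilon\sqrt k.$$
So the event $\Event$ occurs for this pair $(z,I)$.
For null vectors of $B$ the same holds with $z=0$, if we take $D$ and $R$ from the first $n-k$ rows and $Q$ from the remaining $k-1$ rows.

Taking the union bound over $z$ and $I$, and using $\binom nk\le(en/k)^k$, we bound the probability in the theorem by
$$e^{-n}+C^k\binom nk\bigg(\Big(\frac{Ctk}n\Big)^k+3\binom nke^{-c_0n}\bigg)\le(C't)^k+e^{-c_0n/2},$$
provided that $k\le cn$ with $c$ small.
If $t<t_0$, we use the bound for $t_0$, which is $\big((C')^k+1\big)e^{-c_0n/2}\le e^{-cn}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: main} and Theorems~A, B and~C]
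Every vector satisfies $\min_{|I|=k}\|v_I\|_2\le\sqrt k\,v^*_{n-k+1}$. Hence Theorem~\ref{th: main} gives
\begin{equation}\label{eq: order}
\Prob\big\{\exists\,v\in\mathcal V:\ v^*_{n-k+1}\le(tk/n)^{1/U}n^{-1/2}\big\}\le(Ct)^k+e^{-cn}.
\end{equation}
For real null vectors, this is Theorem~A.

For eigenvectors, take $t=1/(eC)$ and sum \eqref{eq: order} over $k_0\le k\le cn$.
The total is at most $2e^{-k_0}+ne^{-cn}$.
For $k>cn$, use the estimate for $\lfloor cn\rfloor$, since $v^*_{n-k+1}$ is non-decreasing in $k$.
After decreasing $c$, we obtain Corollary~\ref{cor: main}.

With $k_0=2\log^2n$, the corollary implies Theorems~B and~C for all $n\ge n_0(K)$ and any exponent $C\ge3$.
If also $(\log3)^C>n_0$, then for $2<n<n_0$ the range $\log^Cn\le k\le n/2$ is empty and there is nothing to prove.
\end{proof}

\end{document}
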